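\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\diam}{\mathrm{diam}_U}

\title{The Dirichlet heat kernel in general domains: characterization, stability and time-dependent non-symmetric forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

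\begin{document}
\maketitle

\begin{abstract}
We determine the domains in which the Dirichlet heat kernel is comparable to the product of two survival probabilities and a Gaussian kernel in the inner distance. This estimate is equivalent to an eigenvalue bound together with a weighted Poincar\'e inequality. It is also equivalent to a form of inner uniformity in which the survival probability replaces the distance to the boundary. It holds for one uniformly parabolic divergence form operator if and only if it holds for all of them, including those whose second order part is time-dependent and non-symmetric. All inner uniform domains have this property. Among domains with uniformly regular boundary, no others do.
\end{abstract}

\section{Introduction}

The subject of this paper is the two-sided Gaussian estimate for the heat kernel of a domain with Dirichlet boundary condition. For Lipschitz domains in $\R^n$, Varopoulos \cite{Var} expressed the boundary behavior of this kernel through survival probabilities, and he allowed time-dependent coefficients. Gyrya and Saloff-Coste \cite{GSC} treated unbounded inner uniform domains in symmetric Dirichlet spaces. Lierl and Saloff-Coste \cite{LSC} added bounded domains, local hypotheses and lower order terms, for time-independent forms with symmetric second order part. Lierl \cite{Lierl} extended the method to fractal-type spaces, and Chao and Saloff-Coste \cite{CS1,CS2} studied perturbed and annular domains. The works on inner uniform domains combine the boundary Harnack principle with a Doob transform. For factorization results for jump processes, see \cite{BGR,CKSV}.

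We go beyond the heat kernel theorem of \cite{LSC} in three ways.

First, the second order part of the operator may be non-symmetric, and all coefficients may depend measurably on time. This changes the form of the answer. The estimate of \cite{LSC}, which has the same profile function at both points, becomes false even in a half-plane (Example~\ref{ex-skew}).

Second, we replace inner uniformity by conditions that are necessary and sufficient, with no a priori hypothesis on the domain. They hold in some domains that are not inner uniform (Example~\ref{ex-holes}). When the boundary is uniformly regular they reduce to inner uniformity, which gives a converse to \cite{GSC,LSC}. The closest earlier results of this kind that we know are elliptic. Under a capacity density condition, Aikawa \cite{Aik04} characterized uniformity of John domains by the boundary Harnack principle. Hara \cite{Hara2} has a version for $p$-harmonic functions.

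Third, in an arbitrary domain the estimate is stable: whether it holds does not depend on the operator. This is a counterpart, for the Dirichlet boundary condition, of the theorem of Grigor'yan \cite{Gri} and Saloff-Coste \cite{SC92}. Stability is not a perturbation statement, since changing the operator changes the rate at which the kernel vanishes at the boundary.

Our proofs use neither a Doob transform nor the boundary Harnack principle. They do use several classical ideas: the logarithmic estimates of Nash and Moser \cite{Nash,Moser}, De Giorgi's level set arguments, and Davies' exponential weights \cite{Dav}. The induction on scales in Proposition~\ref{pro-scales} is related to the box argument of \cite{BB,Aik01} and to the iteration in \cite{DS}.

\subsection{Illustrative examples}

Let $M$ be a complete Riemannian manifold with measure $\mu$ and volume function $V(x,r)$. Let $U\subset M$ be a domain with inner distance $d_U$ and inner balls $B_U(x,r)$. Consider the equation
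\[
\partial_tu=\operatorname{div}(\ba\nabla u+u\,\bd)-\bb\cdot\nabla u-qu
\]
in $U$ with Dirichlet boundary condition. The coefficients are bounded measurable functions of $(t,x)$, and $\ba$ is uniformly elliptic but need not be symmetric. Let $p_{t,s}(x,y)$, $s<t$, be the heat kernel, and set
\begin{equation}\label{defQ}
Q_{t,s}(x)=\int_Up_{t,s}(x,y)\,d\mu(y),\qquad Q^*_{t,s}(y)=\int_Up_{t,s}(x,y)\,d\mu(x).
\end{equation}
The estimate under study is
\begin{equation}\label{HK}\tag{HK}
p_{t,s}(x,y)\asymp\frac{Q_{t,s}(x)\,Q^*_{t,s}(y)}{V(x,\sqrt{t-s})}\exp\Big(-\frac{d_U(x,y)^2}{t-s}\Big),\qquad 0<t-s\le R^2,
\end{equation}
for all $x,y\in U$. The sign $\asymp$ stands for an upper and a lower bound, each with its own constants in front and in the exponent. We write $\simeq$ when a ratio is bounded above and below by positive constants.

Let $\sigma_r(x)$ be the probability that Brownian motion (with generator $\Delta$) started at $x$ stays in $U$ up to time $r^2$. Let $\lambda(W)$ be the bottom of the Dirichlet spectrum of $-\Delta$ in $W$. The following is a special case of Theorems~\ref{th-main} and~\ref{th-IU}.

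\begin{theorem}\label{th-intro1}
Let $M$ have non-negative Ricci curvature, let $U\subset M$ be any domain, and let $R\in(0,\infty]$. If $R=\infty$, consider only equations without lower order terms. The following are equivalent.
\begin{itemize}
\item \eqref{HK} holds for one equation as above, for instance the heat equation.
\item \eqref{HK} holds for every such equation.
\item There is $A$ such that, for all $x\in U$, $r\le R$ and all $f$, we have $\lambda(B_U(x,r))\le A/r^2$ and
\[
\inf_{m\in\R}\int_{B_U(x,r)}|f-m|^2\sigma_r^2\,d\mu\le Ar^2\int_{B_U(x,Ar)}|\nabla f|^2\sigma_r^2\,d\mu .
\]
\item Up to scale $R$, the domain satisfies the interior corkscrew and Harnack chain conditions for $d_U$, with $\sigma_r(x)$ in place of $d(x,\partial U)/r$ (Definition~\ref{def-SU}).
\end{itemize}
These properties hold with $R$ equal to the inner diameter of $U$ if $U$ is inner uniform. The converse is true if $U$ is uniformly regular (Definition~\ref{def-reg}).
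\end{theorem}

For time-independent coefficients the estimate can be written in terms of eigenfunctions. See Theorem~\ref{th-bounded}.

\begin{theorem}\label{th-intro2}
Let $U$ be a bounded inner uniform domain, of inner diameter $R$, in any complete manifold. Suppose the coefficients do not depend on time. Let $\phi$ and $\phi_*$ be the principal Dirichlet eigenfunctions of the operator and of its adjoint, with eigenvalue $\lambda$. Let $x_r$ be a point with $d_U(x,x_r)\le r$ at distance at least $c_ur/8$ from $\partial U$, where $c_u$ is the inner uniformity constant. Then
\[
p_{t,0}(x,y)\asymp\frac{\phi(x)\phi_*(y)}{V(x,\sqrt t)\,\phi(x_{\sqrt t})\,\phi_*(y_{\sqrt t})}\exp\Big(-\frac{d_U(x,y)^2}{t}\Big),\qquad t\le R^2,
\]
and $p_{t,0}(x,y)\simeq e^{-\lambda t}\phi(x)\phi_*(y)/\int\phi\phi_*\,d\mu$ for $t\ge R^2$.
\end{theorem}

When $\ba$ is symmetric, $\phi\simeq\phi_*$ by \cite[Section 7.3]{LSC}, and we recover the heat kernel estimate of \cite[Theorem 1.1]{LSC}.

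Two limits on the scope should be noted. We take bounded lower order coefficients, whereas the abstract hypotheses of \cite{LSC} also admit some singular zero order terms. Also, our characterization concerns \eqref{HK}. In thin domains such as those of \cite{CS2}, \eqref{HK} does not hold uniformly at scales far above the thickness, although estimates of a different shape may hold.

\subsection{Organization of the paper}

Section~\ref{sec-space} describes the underlying Dirichlet space. Section~\ref{sec-IU} introduces inner uniformity and the conditions that replace it. Section~\ref{sec-forms} defines the admissible forms and recalls what is known about their kernels in any domain. Section~\ref{sec-log} contains the logarithmic estimates. Section~\ref{sec-conn} introduces a connectivity condition that does not refer to the operator, and derives lower bounds from it for every operator. The main results are stated and proved in Section~\ref{sec-HK}.

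\section{The underlying space and its geometry}\label{sec-space}

\subsection{The model form and the inner metric}

Let $X$ be a connected, locally compact, separable metrizable space with a Radon measure $\mu$ of full support. Fix a symmetric, strongly local, regular Dirichlet form $(\e,\F)$ on $L^2(X,\mu)$, called the model form \cite{FOT}. We assume that its intrinsic distance $d$ is finite, complete, and defines the topology. Then $(X,d)$ is geodesic and balls are relatively compact.

We also assume that the energy measure is $d\Gamma(f,g)=\nabla f\cdot\nabla g\,d\mu$. Here $\nabla:\F\to L^2(X,\mu;H)$ is a linear map satisfying the chain rule, and $H$ is a separable Hilbert space. Examples are the Riemannian gradient, written in a measurable orthonormal frame, and the sub-Riemannian gradient $(X_1f,\dots,X_kf)$.

Fix a domain $U\subset X$. Let $\F^0(U)$ be the closure in $\F$ of the functions with compact support in $U$. The inner distance $d_U(x,y)$ is the infimum of the lengths of the paths from $x$ to $y$ in $U$. We write $B_U(x,r)$ for its open balls in $U$ and $\diam$ for the inner diameter, and we set $\delta(x)=d(x,X\setminus U)$. A bounded function $\psi$ that is $\alpha$-Lipschitz for $d_U$ belongs to $\F_{\rm loc}(U)$, satisfies $|\nabla\psi|\le\alpha$, and multiplies $\F^0(U)$ into itself. See \cite[Section 2]{LSC} and \cite{GSC}.

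Let $P_t$ be the Dirichlet semigroup of the model form in $U$. For an open set $W$, let $P^W_t$ be the Dirichlet semigroup in $W$ and $\lambda(W)$ the bottom of its spectrum. Set
\[
\sigma_r=P_{r^2}\one_U .
\]
This function takes values in $[0,1]$, decreases in $r$, and satisfies $P_t\sigma_r\le\sigma_r$.

\subsection{The doubling property and Poincar\'e inequality}

Fix $R\in(0,\infty]$ and set $V(x,r)=\mu(B(x,r))$. We assume throughout that, whenever $r\le R$ and $d(x,U)\le R$,
\begin{gather*}
V(x,2r)\le C_DV(x,r),\\
\inf_{m\in\R}\int_{B(x,r)}|f-m|^2d\mu\le C_Pr^2\int_{B(x,2r)}|\nabla f|^2d\mu\qquad(f\in\F).
\end{gather*}
From now on $r$ denotes a finite number in $(0,R]$. Integrals are over $U$ and with respect to $\mu$ unless stated otherwise. Constants $c,C$ may depend on $C_D$, $C_P$, the constant $K$ of Assumption~A below, the constants in the hypotheses in force, and any parameter $\theta$ or $A$ fixed in the statement at hand. They never depend on points, radii or times.

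Chaining balls along paths in $U$ gives, for $x,y\in U$, $k\ge1$ and $\rho\le r$,
\begin{equation}\label{vol}
\begin{gathered}
V(y,r)\le Ce^{Cd_U(x,y)/r}V(x,r),\qquad \mu(B_U(x,kr))\le e^{Ck}V(x,r),\\
V(x,r)\le C(r/\rho)^CV(x,\rho).
\end{gathered}
\end{equation}
We also use a standard consequence of the parabolic Harnack inequality \cite{Sturm3,HSC}. If $z\in U$ and $\rho\le R/10$, the Dirichlet heat kernel of the model form in $B=B(z,\rho)$ satisfies
\begin{equation}\label{local}
p^B(t,y,y')\ge c/V(z,\rho)\qquad\text{for } y,y'\in\overline B(z,\rho/2),\quad \rho^2/2\le t\le\rho^2 .
\end{equation}

\section{Inner uniformity}\label{sec-IU}

\subsection{Inner uniform domains}

\begin{definition}
A curve in $U$ from $x$ to $y$ is $(c_u,C_u)$-inner uniform if its length is at most $C_ud_U(x,y)$ and each of its points $z$ satisfies $\delta(z)\ge c_u\min\{d_U(x,z),d_U(z,y)\}$. Here $c_u\in(0,1)$. The domain $U$ is \emph{inner uniform up to scale $R$} if $R\le\diam$ and, for some fixed $c_u,C_u$, any two points with $d_U(x,y)\le R$ are joined by such a curve. The case $R=\diam$ is inner uniformity.
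\end{definition}

We will use the following eigenvalue condition:
\begin{equation}\label{E}\tag{E}
\lambda(B_U(x,r))\le C/r^2\qquad\text{for all }x\in U,\ r\le R.
\end{equation}
The next lemma uses the standard boundary layer argument (compare \cite{Hara1}).

\begin{lemma}\label{lem-IU}
Let $U$ be inner uniform up to scale $R$. Then \eqref{E} holds. Moreover, for each $\theta\in(0,1)$ there is $c>0$ such that
\[
\langle P_{r^2}\one_E,\one_F\rangle\ge cV(x,r)
\]
whenever $E,F\subset B_U(x,r/\theta)$ have measure at least $\theta V(x,r)$.
\end{lemma}

\begin{proof}
Given $z\in U$ and $\rho\le R$, join $z$ by an inner uniform curve to a point at inner distance $\rho/4$. This curve contains a point $z_\rho$ with $d_U(z,z_\rho)=\rho/8$ and $\delta(z_\rho)\ge c_u\rho/8$. A Lipschitz bump function centered at $z_\rho$ gives \eqref{E}.

Let $B=B_U(x,r/\theta)$ and $B'=B_U(x,r+r/\theta)$. For $\rho\le r/2$, take a maximal $4\rho$-separated subset (for $d$) of $B\cap\{\delta<\rho\}$. As $z$ runs over this subset, the balls $B(z_\rho,c_u\rho/16)$ are disjoint and lie in the layer $B'\cap\{c_u\rho/16\le\delta\le2\rho\}$. By doubling, $\mu(B\cap\{\delta<\rho\})$ is at most $C$ times the measure of this layer. The layers for $\rho_j=(c_u/64)^jr$, $1\le j\le n$, are disjoint, so
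\[
\mu(B\cap\{\delta<\rho_n\})\le C\mu(B')/n .
\]
Hence, for some $\epsilon>0$, at least half of $E$ and half of $F$ lie in $\{\delta\ge\epsilon r\}$.

Let $z,z'\in B\cap\{\delta\ge\epsilon r\}$. Cut a path of length at most $2r/\theta$ from $z$ to $z'$ into boundedly many pieces of length at most $r/2$. Replace each intermediate point $y$ by $y_r$, and join consecutive points by inner uniform curves. This gives a curve of length at most $Cr$ on which $\delta\ge cr$. Chaining \eqref{local} along it shows that the kernel of $P_{r^2}$ at $(z,z')$ is at least $c/V(x,r)$.
\end{proof}

\subsection{Uniformity with respect to the survival probability}

\begin{definition}\label{def-SU}
The domain $U$ is \emph{$\sigma$-uniform up to scale $R$} if the following hold for all $r\le R$, with constants independent of $r$.
\begin{enumerate}
\item[(U1)] There is $\eta>0$ such that every ball $B_U(x,r)$ contains a point where $\sigma_r\ge\eta$.
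\item[(U2)] For each $\theta\in(0,1)$ there is $\theta'>0$ such that any two points $z,z'$ of $\{\sigma_r\ge\theta\}$ with $d_U(z,z')\le r/\theta$ are joined by a path in $B_U(z,r/\theta')\cap\{\sigma_r\ge\theta'\}$.
\end{enumerate}
\end{definition}

\begin{definition}
The \emph{weighted Poincar\'e inequality} holds up to scale $R$ if there is $A\ge1$ such that, for all $x\in U$, $r\le R$ and $f\in\F_{\rm loc}(U)$,
\begin{equation}\label{P}\tag{P}
\inf_{m\in\R}\int_{B_U(x,r)}|f-m|^2\sigma_r^2\le Ar^2\int_{B_U(x,Ar)}|\nabla f|^2\sigma_r^2 .
\end{equation}
\end{definition}

\begin{definition}\label{def-reg}
The domain $U$ is \emph{uniformly regular} (up to scale $R$) if
\[
\sup\{\sigma_r(z):r\le R,\ \delta(z)\le\epsilon r\}\to0\quad\text{as }\epsilon\to0 .
\]
\end{definition}

In $\R^n$, uniform regularity follows from the capacity density condition \cite{Anc}. It holds, for example, in simply connected proper subdomains of the plane.

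\begin{proposition}\label{pro-conv}
If $U$ is uniformly regular and $\sigma$-uniform up to scale $R$, then there are $c_u,C_u$ such that any two points with $d_U(x,y)\le R$ are joined by a $(c_u,C_u)$-inner uniform curve.
\end{proposition}

\begin{proof}
Let $r_k=2^{-k}d_U(x,y)$ for $k\ge0$. By (U1), choose $x_k\in B_U(x,r_k)$ and $y_k\in B_U(y,r_k)$ at which $\sigma_{r_k}\ge\eta$. By (U2) at scale $r_{k+1}$ and uniform regularity, $x_k$ is joined to $x_{k+1}$ by a path in $B_U(x,Cr_k)$ on which $\delta\ge\epsilon r_k$, for a fixed $\epsilon\in(0,1)$.

A maximal $(\epsilon r_k/4)$-separated subset of this path has bounded cardinality by \eqref{vol}. Joining neighboring points of this subset by geodesics, we may replace the path by a curve of length at most $Cr_k$ on which $\delta\ge\epsilon r_k/2$. In the same way, join $y_k$ to $y_{k+1}$ and $x_0$ to $y_0$. The concatenation of all these curves is inner uniform.
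\end{proof}

\section{Admissible forms}\label{sec-forms}

\subsection{Assumptions on the forms}

Consider the family of forms on $\F$ given by
\begin{equation}\label{form}
\e_t(f,g)=\int_X\big(\ba\nabla f\cdot\nabla g+(\bb\cdot\nabla f)g+f(\bd\cdot\nabla g)+qfg\big)\,d\mu,\qquad t\in\R .
\end{equation}
The coefficients are measurable functions of $(t,x)$. The values of $\ba$ are bounded operators on $H$, those of $\bb,\bd$ are vectors of $H$, and $q$ is real.

\begin{assumptionA}
There are constants $K\ge1$ and $\kappa\ge0$, with $\kappa R\le K$, such that
\[
\ba\xi\cdot\xi\ge|\xi|^2/K,\qquad |\ba\xi|\le K|\xi|,\qquad |\bb|+|\bd|+|q|^{1/2}\le\kappa .
\]
\end{assumptionA}

Such a family is called \emph{admissible}. If $R=\infty$, it has no lower order terms. The model form is admissible.

\subsection{Weak solutions with Dirichlet boundary condition}

We recall some standard facts; see \cite{LSC2,Sturm2} and \cite[Chapter 5]{SC02}. For $f\in L^2(U)$, there is a unique weak solution $u(\tau)=T_{\tau,s}f$, $\tau\ge s$, which is locally square integrable in time with values in $\F^0(U)$ and satisfies
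\[
u(s)=f,\qquad \langle\partial_\tau u,g\rangle=-\e_\tau(u,g)\quad(g\in\F^0(U)).
\]
The operators $T_{t,s}$ preserve positivity, and
\begin{equation}\label{energy}
\|u(t)\|_2^2+\int_s^t\|\nabla u\|_2^2\,d\tau\le Ce^{C\kappa^2(t-s)}\|f\|_2^2 .
\end{equation}
Non-negative local solutions satisfy the interior parabolic Harnack inequality and are continuous. For $f\ge0$, $x\in U$, $\rho\le R/10$ and $t-s\ge\rho^2$, Moser's iteration gives
\begin{equation}\label{MV}
u(t,x)^2\le\frac{C}{\rho^2V(x,\rho)}\int_{t-\rho^2}^t\|u(\tau)\|_2^2\,d\tau ,
\end{equation}
where $C$ depends on $\kappa$ only through an upper bound on $\kappa\rho$. The ball $B(x,\rho)$ need not lie in $U$. Indeed, the test functions of the iteration are products of a cutoff function and a Lipschitz function of $u$ vanishing at $0$, so they belong to $\F^0(U)$.

Consequently $T_{t,s}$ has a positive continuous kernel $p_{t,s}(x,y)$, which satisfies the Chapman--Kolmogorov identity. Define $Q$ and $Q^*$ by \eqref{defQ}. For the model form, $Q_{t,s}=Q^*_{t,s}=\sigma_{\sqrt{t-s}}$.

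The adjoints $T^*_{t,s}$ are the evolution operators of the admissible family $(f,g)\mapsto\e_{-t}(g,f)$, with time reversed. So each statement below has a \emph{dual}, in which $(s,y,Q^*)$ and $(t,x,Q)$ are exchanged.

\begin{lemma}\label{lem-G}
In any domain, for $t-s=r^2$,
\begin{equation}\label{G}
p_{t,s}(x,y)\le\frac{C}{V(x,r)}\exp\big(-c\,d_U(x,y)^2/r^2\big).
\end{equation}
\end{lemma}

\begin{proof}
This is Davies' method. Let $\psi$ be bounded and $\alpha$-Lipschitz for $d_U$. The operators $e^\psi T_{t,s}e^{-\psi}$ correspond to the forms $\e_t(e^{-\psi}f,e^\psi g)$. These have the shape \eqref{form}, with $\kappa$ replaced by $C(\kappa+\alpha)$.

Let $\rho=\min\{r/10,1/\alpha\}$ and $m=(s+t)/2$. By \eqref{energy} and \eqref{MV}, the $L^2$ norm of $z\mapsto e^{\psi(x)-\psi(z)}p_{t,m}(x,z)$ is at most $Ce^{C\alpha^2r^2}V(x,\rho)^{-1/2}$. The dual bound holds on $[s,m]$. The Cauchy--Schwarz inequality and \eqref{vol} give
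\[
e^{\psi(x)-\psi(y)}p_{t,s}(x,y)\le Ce^{C'\alpha^2r^2}\big(V(x,r)V(y,r)\big)^{-1/2}.
\]
With $\ell=d_U(x,y)$, take $\psi=\alpha\min\{d_U(\cdot,y),\ell\}$ and $\alpha=\ell/(2C'r^2)$, and use \eqref{vol} again.
\end{proof}

By \eqref{vol}, $V(x,r)$ may be replaced by $V(y,r)$ or by $\sqrt{V(x,r)V(y,r)}$ in \eqref{G} and in \eqref{HK}. By \eqref{vol} and \eqref{G}, for $t-s=r^2$,
\begin{equation}\label{moment}
\int p_{t,s}(z,y)e^{2d_U(y,z)/r}\,d\mu(z)\le C .
\end{equation}
In particular, there is $C_0\ge1$ such that, for $s<\tau<t\le s+R^2$,
\begin{equation}\label{mono}
Q_{t,s},\,Q^*_{t,s}\le C_0,\qquad Q^*_{t,s}\le C_0Q^*_{\tau,s},\qquad Q_{t,s}\le C_0Q_{t,\tau}.
\end{equation}

\section{Logarithmic estimates}\label{sec-log}

In Sections~\ref{sec-log} and~\ref{sec-conn}, an arbitrary admissible family is fixed. A \emph{test function} is a bounded non-negative element $h$ of $\F^0(U)$. We set
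\[
N_r(h)=\int\big(h^2+r^2|\nabla h|^2\big).
\]

\subsection{Test functions}

\begin{lemma}\label{lem-log}
Let $h$ be a test function and $0<t-s\le r^2$. Let $u(\tau)=T_{\tau,s}f$ with $0\le f\in L^2\cap L^\infty$, and let $v=\log(1+u/\epsilon)$ with $\epsilon>0$. Then
\begin{equation}\label{log}
\int h^2v(t)\ge\int h^2v(s)+c\int_s^t\!\!\int h^2|\nabla v|^2\,d\tau-CN_r(h),
\end{equation}
with $c,C$ independent of $\epsilon$. Moreover, for all $a>0$ and $\theta\in(0,1)$, with $C$ independent of both,
\begin{equation}\label{cheb}
\mu\big(\{h\ge a\}\cap\{Q_{t,s}\le\theta\}\big)\le\frac{CN_r(h)}{a^2\log(1/\theta)}.
\end{equation}
The same bound holds with $Q^*_{t,s}$ or $\sigma_r$ in place of $Q_{t,s}$.
\end{lemma}

\begin{proof}
The function $h^2/(u+\epsilon)$ belongs to $\F^0(U)$. We test the equation with it, which is justified as usual by Steklov averages. Since $\nabla v=\nabla u/(u+\epsilon)$,
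\begin{align*}
\frac{d}{d\tau}\int h^2v={}&\int\big(h^2\,\ba\nabla v\cdot\nabla v-2h\,\ba\nabla v\cdot\nabla h-h^2\,\bb\cdot\nabla v\big)\\
&-\int\frac{u}{u+\epsilon}\big(2h\,\bd\cdot\nabla h-h^2\,\bd\cdot\nabla v+qh^2\big)\\
\ge{}&\frac1{2K}\int h^2|\nabla v|^2-C\int\big(|\nabla h|^2+\kappa^2h^2\big).
\end{align*}
As $\kappa r\le K$, this gives \eqref{log}.

Now let $f$ increase to $\one_U$ through indicators of inner balls, with $\epsilon<1$. By dominated convergence, $\int h^2\log(\epsilon+Q_{t,s})\ge-CN_r(h)$. Since $Q_{t,s}\le C_0$, letting $\epsilon\to0$ gives $\int h^2\log_+(1/Q_{t,s})\le CN_r(h)$, and \eqref{cheb} follows. The last assertion is the dual statement and the case of the model form.
\end{proof}

\begin{lemma}\label{lem-g}
Let $A\ge1$, $x\in U$ and $r\le R$. There is a test function $g\le1$ that vanishes outside $B_U(x,(A+1)r)$ and satisfies
\[
g\ge\sigma_r\ \text{ on }B_U(x,Ar),\qquad N_r(g)\le CV(x,r).
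\]
\end{lemma}

\begin{proof}
Let $\chi=\min\{1,(A+1-d_U(x,\cdot)/r)_+\}$ and $u_n(t)=P_t\one_{B_U(x,n)}$. Then
\[
\frac12\frac d{dt}\int\chi^2u_n^2=-\int|\nabla(\chi u_n)|^2+\int u_n^2|\nabla\chi|^2,
\]
so $\int_0^{r^2}\|\nabla(\chi u_n)\|_2^2\,dt\le CV(x,r)$. Therefore $g_n=r^{-2}\int_0^{r^2}\chi u_n\,dt$ satisfies $N_r(g_n)\le CV(x,r)$. The $g_n$ increase to $g=\chi r^{-2}\int_0^{r^2}P_t\one_U\,dt\ge\chi\sigma_r$. By weak compactness, $g\in\F^0(U)$ with the same bound.
\end{proof}

\subsection{Deep sets}

\begin{definition}
For $\theta\in(0,1)$, let $\D(x,r,\theta)$ be the family of measurable sets
\[
E\subset B_U(x,r/\theta)\cap\{\sigma_r\ge\theta\}\quad\text{with}\quad\mu(E)\ge\theta V(x,r).
\]
\end{definition}

These families grow as $\theta$ decreases, and they depend only on the model form.

\begin{lemma}\label{lem-core}
Assume \eqref{E}. There is $\theta_0\in(0,1)$ such that, for all $x$ and $r$ and any two intervals $[s,t]$, $[s',t']$ of length at most $r^2$,
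\[
\mu\Big(B_U(x,r/2)\cap\big\{\min(\sigma_r,\,Q_{t,s},\,Q^*_{t',s'})\ge\theta_0\big\}\Big)\ge\theta_0V(x,r).
\]
\end{lemma}

\begin{proof}
Let $B=B_U(x,r/2)$ and $V=V(x,r)$. By \eqref{G}, the kernel of $P^B_{r^2}$ is at most $C/V$, so this operator is compact. Let $h\ge0$ be a first eigenfunction of $B$ with $\|h\|_2^2=V$. By \eqref{E}, $N_r(h)\le CV$ and $h=e^{\lambda(B)r^2}P^B_{r^2}h\le C$. Since $\mu(B)\le V$, it follows that $\mu(\{h\ge1/2\})\ge cV$. Now apply \eqref{cheb} three times.
\end{proof}

\begin{lemma}\label{lem-deep}
For each $\theta\in(0,1)$ there is $\theta_1\in(0,1)$ such that, if $t-s=r^2$ and $Q^*_{t,s}(y)\ge\theta$, then:
\begin{enumerate}
\item[(a)] there are $\tau\in(s+r^2/4,s+r^2/3)$ and $E\in\D(y,r,\theta_1)$ such that $p_{\tau,s}(\cdot,y)\ge\theta_1/V(y,r)$ on $E$;
\item[(b)] $\lambda(B_U(y,r/\theta_1))\le1/(\theta_1r^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
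Let $V=V(y,r)$ and $f_\tau=Vp_{\tau,s}(\cdot,y)$ for $s+r^2/4\le\tau\le s+r^2/3$. By \eqref{G},
\[
f_\tau\le C\exp(-c\,d_U(y,\cdot)^2/r^2),\qquad\|f_\tau\|_2^2\le CV .
\]
By \eqref{energy}, we can choose $\tau$ so that $f=f_\tau$ is a test function with $N_r(f)\le CV$. By \eqref{mono}, $\int f\ge\theta V/C_0$.

The Gaussian bound on $f$ and \eqref{vol} then give $a>0$ and $A\ge1$, depending on $\theta$, such that $\mu(\{f\ge a\})\ge aV$ and $f\le a/2$ outside $B_U(y,Ar)$. By \eqref{cheb} for $\sigma_r$, at least half of $\{f\ge a\}$ lies in $\{\sigma_r\ge\theta_1\}$ if $\theta_1$ is small. This proves (a). For (b), take the Rayleigh quotient of $(f-a/2)_+\in\F^0(B_U(y,(A+1)r))$.
\end{proof}

By (b) and the monotonicity of $\lambda(\cdot)$, condition \eqref{E} holds as soon as there is $\theta>0$ such that every ball $B_U(x,r/\theta)$ contains a point where $Q^*_{r^2,0}\ge\theta$ or $Q_{r^2,0}\ge\theta$. In particular, (U1) implies \eqref{E}. The converse follows from Lemma~\ref{lem-core}.

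\section{The connectivity condition}\label{sec-conn}

\begin{definition}
We say that $U$ satisfies (C) if, for each $\theta\in(0,1)$, there is $M$ with the following property. For all $x\in U$ and $r\le R$ there is a test function $h$ with $N_r(h)\le MV(x,r)$ such that
\[
r^2\int h^2|\nabla\omega|^2\ge V(x,r)/M
\]
for every $\omega\in\F^0(U)$, $0\le\omega\le1$, that equals $1$ on some $E\in\D(x,r,\theta)$ and $0$ on some $F\in\D(x,r,\theta)$.
\end{definition}

This condition does not refer to the admissible family. We show that it follows from a lower bound for any one family, and that it implies a lower bound for every family.

\subsection{From heat flow to connectivity}

\begin{lemma}\label{lem-flux}
Let $W\subset U$ have finite measure and let $t-s=r^2$. There is a test function $h$ with $N_r(h)\le C\mu(W)$ such that
\begin{equation}\label{flux}
\langle T_{t,s}\one_E,\one_F\rangle^2\le C\mu(W)\,r^2\int h^2|\nabla\omega|^2
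\end{equation}
whenever $E,F\subset W$ and $\omega\in\F^0(U)$, $0\le\omega\le1$, equals $1$ on $E$ and $0$ on $F$. For the model form, the same $h$ works with $P_{t'}$ in place of $T_{t,s}$, for all $t'\le r^2$.
\end{lemma}

\begin{proof}
Define $h\ge0$ by
\[
h^2=r^{-2}\int_s^t\big((T_{\tau,s}\one_W)^2+(T^*_{t,\tau}\one_W)^2\big)\,d\tau .
\]
It is bounded by \eqref{mono}. For finite families in $\F^0(U)$, the chain rule gives $|\nabla(\sum f_i^2)^{1/2}|^2\le\sum|\nabla f_i|^2$. Approximating by step functions of $\tau$ and using \eqref{energy}, we get $h\in\F^0(U)$ and $N_r(h)\le C\mu(W)$.

Let $u=T_{\tau,s}\one_E$ and $u^*=T^*_{t,\tau}\one_F$. Both are bounded. The integral $\int\omega uu^*$ equals $\langle T_{t,s}\one_E,\one_F\rangle$ at $\tau=s$ and vanishes at $\tau=t$. Its derivative in $\tau$ is
\[
\e_\tau(\omega u,u^*)-\e_\tau(u,\omega u^*)=\int\big(u\,\ba\nabla\omega\cdot\nabla u^*-u^*\ba\nabla u\cdot\nabla\omega+uu^*(\bb-\bd)\cdot\nabla\omega\big).
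\]
In absolute value this is at most $C\int(u+u^*)|\nabla\omega|\,(|\nabla u|+|\nabla u^*|+\kappa u)$. Integrate in $\tau$, and use the Cauchy--Schwarz inequality, \eqref{energy}, and the bound $\int_s^t(u+u^*)^2d\tau\le2r^2h^2$. This gives \eqref{flux}.

For the model form, $h^2=2r^{-2}\int_0^{r^2}(P_\tau\one_W)^2d\tau$, so the same bound on $u+u^*$ holds on shorter time intervals.
\end{proof}

\subsection{From connectivity to heat flow}

\begin{proposition}\label{pro-transfer}
Assume {\rm(C)}. For each $\theta\in(0,1)$ there is $c>0$ such that
\[
\langle T_{t,s}\one_E,\one_F\rangle\ge cV(x,r)
\]
for all $E,F\in\D(x,r,\theta)$ and $r^2/3\le t-s\le r^2$.
\end{proposition}

\begin{proof}
Let $V=V(x,r)$, $u(\tau)=T_{\tau,s}\one_E$ and $u^*(\tau)=T^*_{t,\tau}\one_F$. For a number $\ell\ge1$ to be chosen, set
\[
\epsilon=e^{-\ell},\qquad v=\log(1+u/\epsilon),\qquad v^*=\log(1+u^*/\epsilon).
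\]
Then $0\le v,v^*\le C\ell$. No constant in this proof depends on $\ell$.

Let $g$ be given by Lemma~\ref{lem-g} with $A=1/\theta$. On $E$ we have $g\ge\theta$ and $v(s)\ge\ell$. So \eqref{log} gives, for all $\tau\in[s,t]$ and all large $\ell$,
\[
\int g^2v(\tau)\ge\theta^3\ell V-CV\ge\theta^3\ell V/2 .
\]
We have $g\le1$, $v\le C\ell$ and $\mu(\{g>0\})\le CV$. Hence there is $a>0$ such that the set $\{g\ge a\}\cap\{v(\tau)\ge a\ell\}$ has measure at least $aV$. By \eqref{cheb} with $h=g$, at least half of this set lies in $\{\sigma_r\ge\theta_1\}$ if $\theta_1$ is small.

The same argument applies to $v^*$. Thus, for a suitable $\theta_1$ and every $\tau\in[s,t]$, there are $E_\tau,F_\tau\in\D(x,r,2\theta_1)$ with
\[
v(\tau)\ge a\ell\ \text{ on }E_\tau,\qquad v^*(\tau)\ge a\ell\ \text{ on }F_\tau .
\]
Let $M$ and $h$ be given by (C) for $\theta_1$, and take $\ell\ge2/a$.

Suppose that, for every $\tau$, the set $F_\tau\cap\{u(\tau)\le\epsilon\}$ has measure at least $\theta_1V$. It then belongs to $\D(x,r,\theta_1)$, and on it $v(\tau)\le\log2\le a\ell/2$. For almost every $\tau$ we may apply (C) to $\omega=\min\{1,(2v(\tau)/(a\ell)-1)_+\}$, and we obtain
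\[
r^2\int h^2|\nabla v(\tau)|^2\ge\frac{a^2\ell^2V}{4M}.
\]
Integrating in $\tau$ and using \eqref{log} with this $h$,
\[
\frac{a^2\ell^2V}{12M}\le\int_s^t\!\!\int h^2|\nabla v|^2\,d\tau\le C\int h^2v(t)+CN_r(h)\le C\ell MV .
\]
Fix $\ell$ so large that this is false.

Then, for some $\tau$, we have $u(\tau)>\epsilon$ on a subset of $F_\tau$ of measure at least $\theta_1V$. Also $u^*(\tau)\ge\epsilon$ on $F_\tau$, because $v^*(\tau)\ge2$ there. Hence
\[
\langle T_{t,s}\one_E,\one_F\rangle=\langle u(\tau),u^*(\tau)\rangle\ge\epsilon^2\theta_1V. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor-NL}
Assume {\rm(C)}. For each $\theta\in(0,1)$ there is $c>0$ such that $p_{t,s}(x,y)\ge c/V(y,r)$ whenever
\[
t-s=r^2,\qquad d_U(x,y)\le r/\theta,\qquad Q_{t,s}(x)\ge\theta,\qquad Q^*_{t,s}(y)\ge\theta .
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem-deep} at $y$ gives a time $\tau$ and a set $E$. Its dual at $x$ gives a time $\tau'$ and a set $F$. We have $r^2/3\le\tau'-\tau\le r^2/2$, and by \eqref{vol} both sets belong to $\D(y,r,\theta_2)$ for some $\theta_2$ depending on $\theta$. The Chapman--Kolmogorov identity gives
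\[
p_{t,s}(x,y)\ge cV(y,r)^{-2}\langle T_{\tau',\tau}\one_E,\one_F\rangle ,
\]
and Proposition~\ref{pro-transfer} applies.
\end{proof}

\section{Estimates for the Dirichlet heat kernel}\label{sec-HK}

\subsection{Sufficient conditions}

\begin{proposition}\label{pro-scales}
Assume \eqref{E} and {\rm(C)}, and fix an admissible family. Let $t-s=r^2$ and $y\in U$.
\begin{enumerate}
\item[(a)] For $0<\rho\le r$, we have $Q^*_{s+\rho^2,s}(y)\le C(r/\rho)^CQ^*_{t,s}(y)$.
\item[(b)] If $D\subset B_U(y,r)\cap\{Q_{t,s}\ge\theta_0\}$ and $\mu(D)\ge\theta_0V(y,r)$, then
\[
\int p_{t,s}(z,y)e^{d_U(y,z)/r}d\mu(z)\le C\int_Dp_{t,s}(z,y)\,d\mu(z)\le CQ^*_{t,s}(y).
\]
\end{enumerate}
Here $\theta_0$ is the constant of Lemma~\ref{lem-core}, so such sets $D$ exist.
\end{proposition}

\begin{proof}
Take $s=0$. Set $r_k=2^{-k}r$, $t_k=r_k^2$ and $\nu_k=p_{t_k,0}(\cdot,y)$. Let $D_0=D$. For $k\ge1$, Lemma~\ref{lem-core} at scale $r_{k-1}$ gives a set $D_k\subset B_U(y,r_k)$, of measure at least $\theta_0V(y,r_k)$, on which $Q_{t_k,0}\ge\theta_0$ and $Q^*_{t_{k-1},t_k}\ge\theta_0$. For $\theta\le\theta_0$ and $k\ge1$, let
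\[
G_k(\theta)=B_U(y,r_k/\theta)\cap\{Q^*_{t_{k-1},t_k}\ge\theta\}\supset D_k .
\]
Define
\[
M_k=\int\nu_k\,e^{d_U(y,\cdot)/r_k},\qquad n_k=\int_{D_k}\nu_k,\qquad m_k(\theta)=\int_{G_k(\theta)}\nu_k .
\]
The sequence $M_k$ is bounded, by \eqref{moment}.

By \eqref{mono}, $Q_{t_{k-1},t_k}\ge\theta_0/C_0$ on $D_{k-1}$. So Corollary~\ref{cor-NL} applies on the interval $[t_k,t_{k-1}]$ to every pair of points in $D_{k-1}\times G_k(\theta)$. This gives
\begin{equation}\label{rec1}
n_{k-1}\ge c(\theta)\,m_k(\theta).
\end{equation}
Taking $\theta=\theta_0$, we get $n_{k-1}\ge c_0n_k$ for a fixed $c_0\in(0,1)$. Hence $n_k\le c_0^{-k}n_0$.

Next, the triangle inequality gives $M_{k-1}\le\int\nu_k\,e^{d_U(y,\cdot)/(2r_k)}J$, where
\[
J(z)=\int p_{t_{k-1},t_k}(w,z)e^{d_U(z,w)/r_{k-1}}d\mu(w)\le C\,Q^*_{t_{k-1},t_k}(z)^{1/2}\le C .
\]
Here we used the Cauchy--Schwarz inequality and \eqref{moment}. Split $U$ into the complement of $B_U(y,r_k/\theta)$, the set $G_k(\theta)$, and the rest of that ball. With $C$ independent of $\theta$, we obtain
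\[
M_{k-1}\le C\big(e^{-1/(2\theta)}+\theta^{1/2}\big)M_k+Ce^{1/(2\theta)}m_k(\theta).
\]
Since $c_0$ does not depend on $\theta$, we can fix $\theta$ so that the coefficient of $M_k$ is at most $c_0/2$. Then \eqref{rec1} gives
\[
c_0^{k-1}M_{k-1}\le\tfrac12c_0^kM_k+Cn_0\qquad(k\ge1).
\]
The sequence $c_0^kM_k$ is bounded, so $c_0^kM_k\le2Cn_0$ for all $k\ge0$.

The case $k=0$ is (b). We also get $Q^*_{t_k,0}(y)\le M_k\le Cc_0^{-k}Q^*_{t_0,0}(y)$, and (a) follows by \eqref{mono}.
\end{proof}

\begin{theorem}\label{th-suff}
If \eqref{E} and {\rm(C)} hold, then \eqref{HK} holds for every admissible family.
\end{theorem}

\begin{proof}
Let $t-s=r^2$ and $\ell=d_U(x,y)$.

\emph{Upper bound.} For $\rho\le r/2$,
\[
p_{t,s}(x,y)=\iint p_{t,t-\rho^2}(x,w)\,p_{t-\rho^2,s+\rho^2}(w,z)\,p_{s+\rho^2,s}(z,y)\,d\mu(w)\,d\mu(z).
\]
By \eqref{G} and \eqref{vol}, there is $C_1\ge1$ such that the middle kernel is at most
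\[
\frac C{V(x,r)}\exp\Big(\frac{C_1d_U(x,w)}r+\frac{Cr^2}{\rho^2}-\frac{d_U(w,z)}{2\rho}\Big).
\]
If $r/\rho\ge2C_1$, the exponent is at most
\[
\frac{Cr^2}{\rho^2}-\frac{\ell}{2\rho}+\frac{d_U(x,w)}{\rho}+\frac{d_U(z,y)}{\rho}.
\]
Apply Proposition~\ref{pro-scales}(b) at scale $\rho$, then (a), together with their duals. Absorbing the powers of $r/\rho$ into the exponential, we get
\[
p_{t,s}(x,y)\le\frac{CQ_{t,s}(x)Q^*_{t,s}(y)}{V(x,r)}\exp\Big(\frac{C_2r^2}{\rho^2}-\frac\ell{2\rho}\Big).
\]
Now choose $r/\rho=\max\{2C_1,\ \ell/(4C_2r)\}$.

\emph{Lower bound.} Let $n=3+\lfloor\ell^2/r^2\rfloor$, $\rho=r/\sqrt n$ and $s_i=s+i\rho^2$. Choose points $x_1=y,x_2,\dots,x_{n-1}=x$ of $U$ with
\[
d_U(x_i,x_{i+1})\le2\ell/(n-2)\le6\rho .
\]
By Lemma~\ref{lem-core}, there are sets $D_i\subset B_U(x_i,\rho)$, of measure at least $\theta_0V(x_i,\rho)$, on which $Q_{s_i,s_{i-1}}\ge\theta_0$ and $Q^*_{s_{i+1},s_i}\ge\theta_0$. By Proposition~\ref{pro-scales}(b), its dual, and \eqref{mono},
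\[
\int_{D_1}p_{s_1,s}(\cdot,y)\ge cQ^*_{t,s}(y),\qquad\int_{D_{n-1}}p_{t,s_{n-1}}(x,\cdot)\ge cQ_{t,s}(x).
\]
By Corollary~\ref{cor-NL}, $p_{s_{i+1},s_i}\ge c/V(x_{i+1},\rho)$ on $D_{i+1}\times D_i$ for $1\le i\le n-2$. Restricting the Chapman--Kolmogorov integral to $D_1\times\dots\times D_{n-1}$ gives
\[
p_{t,s}(x,y)\ge c^n\,Q_{t,s}(x)Q^*_{t,s}(y)/V(x,\rho).
\]
Since $V(x,\rho)\le V(x,r)$ and $n\le3+\ell^2/r^2$, the proof is complete.
\end{proof}

\subsection{Characterization and stability in general domains}

\begin{theorem}\label{th-main}
Let $X$, $U$ and $R$ be as in Section~\ref{sec-space}. The following are equivalent.
\begin{enumerate}
\item[(1)] \eqref{HK} holds for the model form.
\item[(2)] \eqref{HK} holds for some admissible family.
\item[(3)] \eqref{HK} holds for every admissible family.
\item[(4)] \eqref{E} and \eqref{P} hold.
\item[(5)] $U$ is $\sigma$-uniform up to scale $R$.
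\end{enumerate}
The constants in each statement depend only on those in any other, on $C_D$ and $C_P$, and on the constants $K$ of the families involved.
\end{theorem}

Clearly (3) implies (1), and (1) implies (2). By Theorem~\ref{th-suff}, it remains to show that each of (2), (4), (5) implies \eqref{E} and (C), and that (1) implies (4) and (5). In these proofs $V=V(x,r)$ and $\sigma=\sigma_r$.

\begin{proof}[Proof that {\rm(2)} implies \eqref{E} and {\rm(C)}]
Integrate the upper bound in \eqref{HK} with respect to $x$, and divide by $Q^*_{r^2,0}(y)>0$. This gives
\[
\int Q_{r^2,0}\,\exp(-c\,d_U(\cdot,y)^2/r^2)\ge cV(y,r).
\]
By \eqref{vol} and \eqref{mono}, $Q_{r^2,0}\ge c$ at some point of $B_U(y,Cr)$. So \eqref{E} holds, by the remark after Lemma~\ref{lem-deep}.

Let $E,F\in\D(x,r,\theta)$. The function $g$ of Lemma~\ref{lem-g}, with $A=1/\theta$, is at least $\theta$ on $E\cup F$. By \eqref{cheb}, $Q^*_{r^2,0}\ge c$ on half of $E$ and $Q_{r^2,0}\ge c$ on half of $F$. The lower bound in \eqref{HK} then gives $\langle T_{r^2,0}\one_E,\one_F\rangle\ge cV$. Lemma~\ref{lem-flux} with $W=B_U(x,r/\theta)$ yields (C).
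\end{proof}

\begin{proof}[Proof that {\rm(4)} implies {\rm(C)}]
Let $\omega,E,F$ be as in (C). Let $A$ be the constant in \eqref{P}, and set
\[
B=B_U(x,r/\theta),\qquad I=r^2\int_{B_U(x,Ar+r/\theta)}|\nabla\omega|^2\sigma^2 .
\]
For $z\in B$, let $m_z$ be the mean of $\omega$ over $B_U(z,r)$ with respect to $\sigma^2d\mu$. By Lemma~\ref{lem-core}, $\int_{B_U(z,r/2)}\sigma^2\ge cV$. So \eqref{P} gives $V|m_z-m_{z'}|^2\le CI$ for $z,z'\in B$ with $d_U(z,z')\le r/2$. Chaining along a path from $x$, we get $V|m_z-m_x|^2\le CI$ for all $z\in B$.

Since $\mu(B_U(z,r/2))\ge cV$, a maximal $r$-separated subset of $(B,d_U)$ has bounded cardinality. Summing \eqref{P} over this subset gives $\int_B|\omega-m_x|^2\sigma^2\le CI$. The left side is at least $\theta^3V/4$, because $|\omega-m_x|\ge1/2$ on $E$ or on $F$. Hence (C) holds, with $h$ the function of Lemma~\ref{lem-g} for the ball $B_U(x,Ar+r/\theta)$.
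\end{proof}

\begin{proof}[Proof that {\rm(5)} implies \eqref{E} and {\rm(C)}]
We have already seen that (U1) implies \eqref{E}. Let $\omega,E,F$ be as in (C), and let $T=r^2/2$.

\emph{Step 1: a point reached from both sides.} We have $\int P_{T/2}\one_E=\int_E\sigma_{r/2}\ge\theta^2V$. By \eqref{moment}, half of this mass lies in a ball $B_U(x,Cr)$. Therefore
\[
\langle P_T\one_E,\one_E\rangle=\|P_{T/2}\one_E\|_2^2\ge cV ,
\]
and there is $z\in E$ with $P_T\one_E(z)\ge c$. Likewise there is $z'\in F$ with $P_T\one_F(z')\ge c$. By (U2), these points are joined by a path $\gamma\subset B_U(x,Cr)$ on which $P_T\one_U\ge\sigma\ge\theta'$.

By \eqref{moment}, we can fix $A\ge1/\theta$ so that $W=B_U(x,Ar)$ satisfies $P_T\one_{U\setminus W}\le\theta'/4$ on $\gamma$. By \eqref{G}, we can then fix an integer $n$ so that $P_T\one_G\le\theta'/4$ on $\gamma$ whenever $\mu(G)\le\mu(W)/n$. Neither $A$ nor $n$ depends on $\omega$, $E$ or $F$.

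Choose $i\in\{0,\dots,n-1\}$ with $\mu(W\cap\{i<n\omega<i+1\})\le\mu(W)/n$. Set
\[
E'=W\cap\{n\omega\ge i+1\}\supset E,\qquad F'=W\cap\{n\omega\le i\}\supset F,
\]
and let $u(t)=P_t\one_{E'}$ and $\tilde u(t)=P_t\one_{F'}$. Then $u(T)+\tilde u(T)\ge\theta'/2$ on $\gamma$, while $u(T,z)\ge c$ and $\tilde u(T,z')\ge c$. Since $\gamma$ is connected and both functions are continuous, there is $y\in\gamma$ with
\[
u(T,y)\ge c_1\quad\text{and}\quad\tilde u(T,y)\ge c_1,\qquad c_1=\min\{c,\theta'/4\}.
\]

\emph{Step 2: overlap near $y$.} Extend $u$ by zero outside $U$. Let $\rho_j=2^{-j}r/10$, $B_j=B(y,\rho_j)$ and $t_j=T-\rho_j^2$. Let $S_j\in[c_1,1]$ be the supremum of $u$ over $[t_j,T]\times\overline{B_j}$. The strong Markov property at the exit time of $B_j$ gives
\[
S_j-u(t)\ge P^{B_j}_{t-t_j}\big(S_j-u(t_j)\big)\quad\text{in }B_j,\qquad t_j<t\le T .
\]
Call $j$ \emph{bad for $u$} if $u(t_j)<c_1/2$ on at least a quarter of $B_{j+1}$. In that case \eqref{local} gives $S_{j+1}\le S_j-c_2$, for a fixed $c_2>0$. So at most $1/c_2$ indices are bad for $u$, and the same is true for $\tilde u$.

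Hence some $j\le2/c_2$ is bad for neither. For this $j$, both $u(t_j)$ and $\tilde u(t_j)$ are at least $c_1/2$ on half of $B_{j+1}$. Thus
\[
\langle P_{2t_j}\one_{E'},\one_{F'}\rangle=\langle u(t_j),\tilde u(t_j)\rangle\ge cV .
\]

\emph{Step 3.} We have $2t_j\le r^2$. Apply Lemma~\ref{lem-flux} for the model form to $W$, $E'$, $F'$ and the function $\min\{1,(n\omega-i)_+\}$. It gives $n^2r^2\int h^2|\nabla\omega|^2\ge cV$, where $h$ depends only on $W$ and $r$. This is (C).
\end{proof}

\begin{proof}[Proof that {\rm(1)} implies {\rm(4)} and {\rm(5)}]
We now know that (1) implies \eqref{E} and (C). So (U1) holds, and Proposition~\ref{pro-scales}(a) applies to the model form.

\emph{Step 1: a localized lower bound.} Fix $A\ge1$ and let $B=B_U(x,Ar)$. Call $F\subset B$ \emph{large} if $\int_F\sigma^2\ge\frac12\int_B\sigma^2$. We claim that there are $A'>A$ and $c_1\in(0,1)$ such that, with $W=B_U(x,A'r)$, every large $F$ satisfies
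\begin{equation}\label{loc}
P^W_t(\sigma\one_F)\ge c_1\sigma\quad\text{on }B,\qquad r^2/2\le t\le r^2 .
\end{equation}
Let $f=\sigma\one_F$. By Lemma~\ref{lem-core}, $\int_F\sigma^2\ge cV$. For these $t$, the lower bound in \eqref{HK} therefore gives $P_tf\ge2c_1\sigma$ on $B$.

If $d_U(x,y)=A'r$ and $0<t\le r^2$, the upper bound in \eqref{HK}, Proposition~\ref{pro-scales}(a) and \eqref{vol} give
\[
P_tf(y)\le C\sigma(y)\,(r^2/t)^Ce^{CA'}\exp\big(-c(A'-A)^2r^2/t\big).
\]
Fix $A'$ so large that this is at most $c_1\sigma(y)$ for all such $t$.

Let $(X_t)$ be the diffusion associated with $P_t$, let $\zeta$ be its lifetime, and let $\tau$ be its exit time from $W$. For $z\in B$, the strong Markov property gives
\begin{align*}
P_tf(z)-P_t^Wf(z)&=\mathbb E_z\big[P_{t-\tau}f(X_\tau);\ \tau<t\wedge\zeta\big]\le c_1\mathbb E_z[\sigma(X_\tau);\ \tau<\zeta]\\
&=c_1\mathbb P_z(\tau+r^2<\zeta)\le c_1\sigma(z).
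\end{align*}
This proves \eqref{loc}.

\emph{Step 2: proof of {\rm(U2)}.} Let $z,z'$ be as in (U2). Use Step 1 with $x=z$ and $A=2/\theta$, and fix $\theta'<\min\{c_1\theta,1/A'\}$. The function $\sigma$ is continuous on $U$, by \eqref{G} and dominated convergence. Let $O$ be the component of the open set $W\cap\{\sigma>\theta'\}$ that contains $z$.

Suppose that $F=B\setminus O$ is large. To reach $F$ from $z$ without leaving $W$, the diffusion must pass through a point where $\sigma\le\theta'$. Since $P_t(\sigma\one_F)\le\sigma$ for all $t$, it follows that $P^W_{r^2}(\sigma\one_F)(z)\le\theta'$. This contradicts \eqref{loc}.

So $O$ carries more than half of the mass $\int_B\sigma^2$. The same holds for the component of $z'$. The two components therefore coincide, and (U2) follows.

\emph{Step 3: proof of \eqref{P}.} Use Step 1 with $A=1$. Let $f\in\F_{\rm loc}(U)$ with $\int_W|\nabla f|^2\sigma^2<\infty$. Choose $m$ so that $F=B\cap\{f\le m\}$ and $B\cap\{f\ge m\}$ are both large. Let
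\[
w=\int_0^\infty e^{-t/r^2}P_t^W(\sigma\one_F)\,dt\in\F^0(W).
\]
Then $w\le r^2\sigma$ on $W$, and $w\ge cr^2\sigma$ on $B$ by \eqref{loc}. Also
\[
\e(w,\psi)+r^{-2}\int w\psi=\int_F\sigma\psi\qquad(\psi\in\F^0(W)).
\]
Let $g=\min\{(f-m)_+,N\}$ with $N>0$. This function vanishes on $F$. Choose $w_n\to w$ in $\F^0(W)$ and almost everywhere, with $0\le w_n\le w$ and with compact support in $W$. Take $\psi=g^2w_n$ and let $n\to\infty$. Since $w|\nabla g|\in L^2(W)$, we obtain
\[
\int_W\big(g^2|\nabla w|^2+2gw\,\nabla w\cdot\nabla g+r^{-2}g^2w^2\big)=0 .
\]
Completing the square gives $\int_Wg^2w^2\le r^2\int_Ww^2|\nabla g|^2$. Letting $N\to\infty$,
\[
\int_B(f-m)_+^2\,\sigma^2\le Cr^2\int_W|\nabla f|^2\sigma^2 .
\]
The same argument applies to $(f-m)_-$. This proves \eqref{P}, and completes the proof of Theorem~\ref{th-main}.
\end{proof}

\subsection{Inner uniform domains and bounded domains}

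\begin{theorem}\label{th-IU}
If $U$ is inner uniform up to scale $R$, then \eqref{HK} holds for every admissible family, with constants depending only on $C_D,C_P,K,c_u,C_u$. Conversely, suppose that $U$ is uniformly regular, that $R\le\diam$, and that \eqref{HK} holds for one admissible family. Then $U$ is inner uniform up to scale $R$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem-IU} and~\ref{lem-flux} give \eqref{E} and (C), so Theorem~\ref{th-suff} applies. The converse follows from Theorem~\ref{th-main} and Proposition~\ref{pro-conv}.
\end{proof}

For a time-independent form, write $T_t=T_{t,0}$, $Q_t=Q_{t,0}$ and $Q_t^*=Q^*_{t,0}$. The survival function can then be read from any positive eigenfunction.

\begin{proposition}\label{pro-profile}
Assume \eqref{HK} for a time-independent admissible form. Let $\phi>0$ satisfy $T_t\phi=e^{-\lambda t}\phi$ on $U$, where $|\lambda|R^2\le C$. Then
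\[
Q_{r^2}(x)\simeq\frac{\phi(x)}{\sup_{B_U(x,r)}\phi}.
\]
For fixed $\eta\in(0,1)$, the supremum may be replaced by $\phi(x_r)$, where $x_r$ is any point with $d_U(x,x_r)\le r$ and $\delta(x_r)\ge\eta r$.
\end{proposition}

\begin{proof}
Let $t=r^2$ and $d_U(x,x')\le r$. Let $c_+$ and $c_-$ be the constants in the exponents of the upper and lower bounds in \eqref{HK}, and fix $N\ge1$ with $Nc_+\ge2c_-$. We use, in turn, the upper bound at time $t/N$, Proposition~\ref{pro-scales}(a) and its dual, and the lower bound at time $t$:
\begin{align*}
\phi(x)\le CT_{t/N}\phi(x)&\le\frac{CQ_t(x)}{V(x',r)}\int Q_t^*\,\phi\,e^{-c_-d_U(x',\cdot)^2/t}\\
&\le\frac{CQ_t(x)}{Q_t(x')}\,T_t\phi(x')\le\frac{CQ_t(x)}{Q_t(x')}\,\phi(x').
\end{align*}
By symmetry, $\phi(x)/Q_t(x)\simeq\phi(x')/Q_t(x')$. By \eqref{mono} and Lemma~\ref{lem-core}, $\sup_{B_U(x,r)}Q_t\simeq1$. This gives the first claim.

For the second, apply \eqref{cheb} to a bump function supported in $B(x_r,\eta r/10)$. It shows that $Q_{t/2}\ge c$ at some point of this ball. The interior Harnack inequality then gives $Q_t(x_r)\ge c$.
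\end{proof}

\begin{theorem}\label{th-bounded}
Assume that $R$ and $\diam$ are finite and that the conditions of Theorem~\ref{th-main} hold. Allow the constants to depend also on an upper bound for $\diam/R$. Then, for every admissible family,
\[
p_{t,s}(x,y)\simeq\frac{Q_{t,s}(x)\,Q^*_{t,s}(y)}{\int Q_{t,s}},\qquad t-s\ge R^2 .
\]
If the form is time-independent, there are $\lambda\in\R$ and positive functions $\phi,\phi_*$ with $T_t\phi=e^{-\lambda t}\phi$ and $T^*_t\phi_*=e^{-\lambda t}\phi_*$. For $t\le R^2$,
\[
p_{t,0}(x,y)\asymp\frac{\phi(x)}{\sup_{B_U(x,\sqrt t)}\phi}\cdot\frac{\phi_*(y)}{\sup_{B_U(y,\sqrt t)}\phi_*}\cdot\frac{e^{-d_U(x,y)^2/t}}{V(x,\sqrt t)} .
\]
For $t\ge R^2$, we have $p_{t,0}(x,y)\simeq e^{-\lambda t}\phi(x)\phi_*(y)/\int\phi\phi_*$.
\end{theorem}

\begin{proof}
By \eqref{vol} and Lemma~\ref{lem-core}, $V(x,R)\simeq\mu(U)$. So \eqref{HK} gives
\begin{equation}\label{rank}
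p_{s+R^2,s}(x,y)\simeq Q_{s+R^2,s}(x)\,Q^*_{s+R^2,s}(y)/\mu(U).
\end{equation}
Applying $T_{t,s+R^2}$ shows that $p_{t,s}(x,y)$ is comparable to a function of $x$ times a function of $y$. Integrating in $x$, in $y$, and in both variables identifies this product.

In the time-independent case, $T_{R^2}$ is compact and has a positive kernel. By Jentzsch's theorem \cite[Theorem V.6.6]{Sch}, its spectral radius is a simple eigenvalue of $T_{R^2}$ and of $T^*_{R^2}$, with positive eigenfunctions $\phi$ and $\phi_*$. By simplicity, these are eigenfunctions of the whole semigroups.

By \eqref{rank}, $\phi$ and $\phi_*$ are comparable to multiples of $Q_{R^2}$ and $Q^*_{R^2}$. Together with Lemma~\ref{lem-core}, this gives
\[
e^{-\lambda R^2}\simeq\frac1{\mu(U)}\int Q_{R^2}Q^*_{R^2}\simeq1 .
\]
Proposition~\ref{pro-profile} and its dual now give the estimate for $t\le R^2$. Finally, \eqref{rank} becomes $p_{R^2,0}(x,y)\simeq\phi(x)\phi_*(y)/\int\phi\phi_*$, and we apply $T_{t-R^2}$.
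\end{proof}

On a complete manifold, the hypotheses of Section~\ref{sec-space} hold for every bounded $U$ and finite $R$. If the Ricci curvature is non-negative, they hold for all $U$ and $R$, with constants depending only on the dimension \cite{SC02}. Theorems~\ref{th-intro1} and~\ref{th-intro2} follow.

\begin{example}\label{ex-skew}
The functions $Q$ and $Q^*$ need not be comparable. We use the operator of Kenig, Koch, Pipher and Toro \cite{KKPT}. In the half-plane $\{x_2>0\}$, let
\[
\ba=\begin{pmatrix}1&k\operatorname{sgn}x_1\\-k\operatorname{sgn}x_1&1\end{pmatrix},\qquad k=\cot\frac{\alpha\pi}2,\quad 0<\alpha<2 .
\]
In polar coordinates, $\phi=\rho^\alpha\sin(\alpha\min\{\vartheta,\pi-\vartheta\})$ is a positive solution of $\operatorname{div}(\ba\nabla\phi)=0$ that vanishes on the boundary. It grows polynomially, so $T_t\phi=\phi$ by the usual uniqueness theorem. Passing to the adjoint replaces $\alpha$ by $2-\alpha$.

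By Proposition~\ref{pro-profile}, at $x=(0,\rho)$ with $\rho\le1$ we have $Q_1(x)\simeq\rho^\alpha$ and $Q^*_1(x)\simeq\rho^{2-\alpha}$. With $y=(0,1)$, \eqref{HK} gives
\[
p_{1,0}(x,y)/p_{1,0}(y,x)\simeq\rho^{2\alpha-2}.
\]
So, for $\alpha\ne1$, no two-sided estimate that is symmetric in $x$ and $y$ can hold.
\end{example}

\begin{example}\label{ex-holes}
Let $n\ge3$ and
\[
U=\R^n\setminus\bigcup_{z\in\mathbb Z^n}\overline B(z,\rho_z),\qquad 0<\rho_z\le1/4,\qquad\sum_z\rho_z^{n-2}<\infty .
\]
Every hole has positive capacity. Since $\delta\le\sqrt n$, the domain is not inner uniform, although it is inner uniform up to every finite scale. Nevertheless, the conditions of Theorem~\ref{th-main} hold with $R=\infty$.

To see this, note that $d_U(x,y)\le2|x-y|$. For $r\ge1$, the classical bound on the volume of the Wiener sausage \cite{Spi} gives
\[
\int_U(1-\sigma_r)\le Cr^2\sum_z\rho_z^{n-2}\le Cr^2 .
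\]
As $n\ge3$, (U1) follows for large $r$. Comparison with the Gaussian kernel of $\R^n$ also gives, for $E,F\in\D(x,r,\theta)$ and $r\ge r_0(\theta)$,
\[
\langle P_{r^2}\one_E,\one_F\rangle\ge c(\theta)r^n-Cr^2\ge c(\theta)r^n/2 .
\]
Bounded scales are covered by Lemma~\ref{lem-IU}. Hence \eqref{E} holds, and (C) follows from Lemma~\ref{lem-flux}. In particular, uniform regularity cannot be dropped from the converse in Theorem~\ref{th-IU}.
\end{example}

\end{document}
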